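# A Short Proof of Sparse Recovery by Orthogonal Matching Pursuit with Replacement

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we revisit OMPR($l$), the family of sparse recovery algorithms of Jain, Tewari and Dhillon that exchange at most $l$ of $k$ support elements per iteration. We give a short, self-contained proof of their recovery theorem that covers every $l$ and treats noiseless and noisy measurements together. Its one combinatorial step is that the best exchange of $l$ elements is at least as good as a random one. The hypotheses are unchanged, and the noise constant improves by a factor of at least nine. Separately, we show that the same descent inequality relaxes the condition for OMPR from $\delta_{2k}<0.499$ to $\delta_{2k}\le 0.617$.

## 1 Introduction

Many high-dimensional signals are sparse, and compressed sensing uses this to reconstruct them from few linear measurements. We observe $b=Ax^\star+e$, where $A\in\mathbb R^{m\times n}$ is known, $x^\star$ has at most $k$ nonzero entries, and $e$ is noise. Guarantees are usually stated through the restricted isometry property (RIP) of Candès and Tao [3]. The constant $\delta_s$ is the least nonnegative number such that
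$$(1-\delta_s)\|u\|^2\le\|Au\|^2\le(1+\delta_s)\|u\|^2\qquad\text{for all $s$-sparse }u .$$

Recovery by $\ell_1$-minimization succeeds when $\delta_{2k}<1/\sqrt2$ [2], but iterative methods are often cheaper. Jain, Tewari and Dhillon [9] introduced a family of such methods, OMPR($l$). It runs from Orthogonal Matching Pursuit with Replacement (OMPR) at $l=1$ to Hard Thresholding Pursuit (HTP) [6] at $l=k$. Their main theorem gives geometric convergence whenever the step size $\eta$ satisfies $\eta(1+\delta_{2l})<1$ and $\eta(1-\delta_{2k})>1/2$.

Their proof uses three lemmas about missed and falsely detected coordinates. One imports a projection estimate of Dai and Milenkovic [5], and another splits into three cases according to how many coordinates enter the support. All three are then proved again in the presence of noise.

The family was studied further in [10], and by Shen and Li [12] for support recovery. Axiotis and Sviridenko [1] analyze single replacements for general convex objectives and enlarged supports. We know of no proof for the whole family as short as the one below, although we have not been able to examine the proofs in [10, 12].

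Our argument combines two existing ideas. Garg and Khandekar [8] analyze full hard thresholding under $\delta_{2k}<1/3$ by comparing the thresholded vector with $x^\star$ in a quadratic model of the objective. For $l<k$ this comparison is unavailable, because $x^\star$ may be more than $l$ exchanges away. We restore it by pairing the current support with the true one and averaging over exchanges. Such averaging is classical in local search [11], and Fujii [7] uses it to obtain approximation ratios for sparse optimization by a rule close to OMPR. What we add is the observation that averaging inside the quadratic model gives the entire theorem of [9].

Our contributions are the following.

- We prove the noiseless and noisy theorems of [9] with one elementary lemma and one chain of inequalities (Section 3). Each side of RIP is used once in that chain. There is no case analysis, and no outside result is needed.
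- We weaken the lower bound on the step size to $\eta>\delta_{2k}/(1-\delta_{2k}^2)$ and show that this bound is tight (Section 4).

Section 3 is complete by itself and does not depend on Section 4 or the appendices.

## 2 Orthogonal Matching Pursuit with Replacement

Let $f(x)=\frac12\|Ax-b\|^2$. For $S\subseteq[n]$, the vector $z_S\in\mathbb R^n$ agrees with $z$ on $S$ and vanishes on the complement $\bar S$. The operator $H_k$ keeps $k$ entries of largest magnitude and zeroes the others. Ties are broken arbitrarily. Throughout, $1\le l\le k$ and $x^\star$ is $k$-sparse.

> **Algorithm OMPR($l$)** [9]. Start from any $x^1$ whose support $I_1$ has size $k$. For $t=1,2,\dots$:
>
> 1. $z\gets x^t+\eta A^T(b-Ax^t)$.
> 2. $J\gets I_t\cup\{\text{indices of the $l$ largest } |z_j| \text{ with } j\notin I_t\}$. If fewer than $l$ indices lie outside $I_t$, take them all.
> 3. $y\gets H_k(z_J)$ and $I_{t+1}\gets\operatorname{supp}(y)$.
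> 4. $x^{t+1}\gets$ a minimizer of $f$ among vectors supported in $I_{t+1}$.

OMPR is the case $l=1$, and it has the following guarantees.

**Theorem 1 (Noiseless Case).** *Let $b=Ax^\star$, $\delta_{2k}<0.499$ and $\delta_2<0.002$. With $\eta=1/1.002$, OMPR reaches $f(x^t)\le\epsilon/2$ within $O(k\log(2+\|b\|^2/\epsilon))$ iterations.*

**Theorem 2 (Noisy Case).** *Let $b=Ax^\star+e$, with $A$ and $\eta$ as in Theorem 1. OMPR reaches $f(x^t)\le(C\|e\|^2+\epsilon)/2$ within $O(k\log(2+\|b\|^2/\epsilon))$ iterations.*

Here $C$ and the implied constants depend only on $\delta_{2k}$. Both theorems follow from the results for general $l$, which come next.

## 3 A Short Analysis of the Whole Family

Write $y=H_k(z;I_t,l)$ for the vector computed in steps 2 and 3. This is the partial hard thresholding operator of [9]. Set
$$\gamma=2\eta(1-\delta_{2k})-1,\qquad T(\epsilon)=2+\frac{k}{\gamma l}\log\Big(1+\frac{\|b\|^2}{\epsilon}\Big).$$
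The next two results are Theorems 4 and 5 of [9], with explicit iteration counts.

**Theorem 3 (Noiseless Case).** *Let $b=Ax^\star$, $\eta(1+\delta_{2l})\le1$ and $\eta(1-\delta_{2k})>1/2$. For all $t\ge T(\epsilon)$, OMPR($l$) satisfies $f(x^t)\le\epsilon/2$ and $\|x^t-x^\star\|^2\le2\epsilon$.*

**Theorem 4 (Noisy Case).** *Let $b=Ax^\star+e$, $C>1$ and $D=\frac{C-\sqrt C}{(\sqrt C+1)^2}$. Let $\eta>0$ satisfy $\eta(1+\delta_{2l})\le1$ and $\delta_{2k}<1-\frac1{2D\eta}$. For all $t\ge T(\epsilon)$, OMPR($l$) satisfies $f(x^t)\le(C\|e\|^2+\epsilon)/2$. The conclusion also holds with $C/9$ in place of $C$.*

**Proof of Theorems 3 and 4.** We show that if $\eta(1+\delta_{2l})\le 1$ and $\gamma>0$, then
$$f(x^t)\le\Big(1-\frac{\gamma l}{k}\Big)^{t-2}\frac{\|b\|^2}{2}+\frac{\|e\|^2}{2\gamma^2}\qquad(t\ge2).\tag{1}$$
Note that $\gamma\le1$, because $\eta\le1$.

Fix $t\ge2$, and put $x=x^t$ and $r=b-Ax$, so that $z=x+\eta A^Tr$. Define
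$$Q(u)=\frac{\|u-x\|^2}{2\eta}-\langle r,A(u-x)\rangle=\frac{\|u-z\|^2-\|x-z\|^2}{2\eta}.$$
The previous least squares step makes $A^Tr$ vanish on $I_t$, so $x=z_{I_t}$. Thus $x$ and $y$ each arise from $z_J$ by zeroing at most $l$ entries, and $y-x$ is $2l$-sparse. Step 4 and the upper RIP bound give
$$f(x^{t+1})-f(x)\le f(y)-f(x)=\tfrac12\|A(y-x)\|^2-\langle r,A(y-x)\rangle\le Q(y).$$
By the second form of $Q$, Lemma 5 below says that $Q(y)\le\frac lkQ(w)$ for every $k$-sparse $w$. Hence
$$f(x^{t+1})-f(x^t)\le\frac lk\,Q(w)\qquad\text{for every $k$-sparse }w.\tag{2}$$

Take $w=x^\star$. Since $A(x^\star-x)=r-e$, the lower RIP bound gives
$$Q(x^\star)\le\frac{\|r-e\|^2}{1+\gamma}-\langle r,r-e\rangle=\frac{-\gamma\|r\|^2-(1-\gamma)\langle r,e\rangle+\|e\|^2}{1+\gamma}\le-\frac\gamma2\|r\|^2+\frac{\|e\|^2}{2\gamma}.\tag{3}$$
The last step uses $-\langle r,e\rangle\le\frac\gamma2\|r\|^2+\frac1{2\gamma}\|e\|^2$. As $\|r\|^2=2f(x^t)$, inequalities (2) and (3) yield
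$$f(x^{t+1})-\frac{\|e\|^2}{2\gamma^2}\le\Big(1-\frac{\gamma l}k\Big)\Big(f(x^t)-\frac{\|e\|^2}{2\gamma^2}\Big).$$
Iterating from $f(x^2)\le f(0)=\|b\|^2/2$ proves (1).

For $t\ge T(\epsilon)$, the first term of (1) is at most $\epsilon/2$. In Theorem 3 we have $\gamma>0$ and $e=0$. Also $\delta_{2k}<1/2$, so $\|x^t-x^\star\|^2\le4f(x^t)$. In Theorem 4 the hypothesis reads $1+\gamma>1/D$. With $s=\sqrt C$,
$$\frac1D=\frac{(s+1)^2}{s(s-1)}>\frac{(s+3)(s-1)}{s(s-1)}=1+\frac3s .$$
So $\gamma>0$ and $\gamma^{-2}<C/9$. ∎

**Lemma 5.** *Let $z\in\mathbb R^n$, $|I|\le k$ and $y=H_k(z;I,l)$. If $x$ is supported in $I$ and $w$ is $k$-sparse, then*
$$\|y-z\|^2\le\Big(1-\frac lk\Big)\|x-z\|^2+\frac lk\,\|w-z\|^2 .$$

**Proof.** Write the elements of $I$ in the top row of a $2\times k$ table and those of $W=\operatorname{supp}(w)$ in the bottom row. Place the two copies of each common element in one column, and leave unused cells blank. Choose $l$ columns uniformly at random. Let $S$ consist of the bottom entries of these columns and the top entries of the others.

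Then $|S|\le k$ and $|S\setminus I|\le l$. Replacing $S\setminus I$ by equally many indices of the largest $|z_j|$ outside $I$ moves $S$ into $J$ without decreasing $\|z_S\|$. So $\|z_S\|\le\|H_k(z_J)\|=\|y\|$ for every outcome. Each column is chosen with probability $l/k$, and therefore
$$\|y\|^2\ge\mathbb E\|z_S\|^2=\Big(1-\frac lk\Big)\|z_I\|^2+\frac lk\|z_W\|^2 .$$
Subtracting both sides from $\|z\|^2$ gives $\|y-z\|^2\le(1-\frac lk)\|z_{\bar I}\|^2+\frac lk\|z_{\bar W}\|^2$. Finally, $\|z_{\bar I}\|\le\|x-z\|$ and $\|z_{\bar W}\|\le\|w-z\|$. ∎

**Special Cases.** For $l=1$ and $\eta=1/1.002$, the hypotheses of Theorem 1 give $\eta(1+\delta_2)<1$ and $\gamma=(0.499-\delta_{2k})/0.501>0$. So (1) proves Theorems 1 and 2, with $C=\gamma^{-2}$. For $l=k$ and $\eta=3/4$, it gives geometric convergence of HTP under $\delta_{2k}<1/3$.

**Iteration Counts.** The counts in [9] suppress the scale of the signal. They are obtained from $T$ as follows.

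- Without noise, relative accuracy $f(x^t)\le\epsilon f(0)$ takes $T(\epsilon\|b\|^2)=O(\frac kl\log\frac1\epsilon)$ iterations.
- The proofs in [9] take the initial objective to be $O(k+\|e\|^2)$, which corresponds to a signal with bounded entries. If $\|x^\star\|_\infty\le1$, then $\|b\|^2\le3k+2\|e\|^2$, and $T(\epsilon)=O(\frac kl\log\frac{k+\|e\|^2}{\epsilon})$.
- For $e\ne0$, the multiplicative bound $f(x^t)\le\frac{C+\epsilon}2\|e\|^2$ holds after $T(\epsilon\|e\|^2)$ iterations.

The noisy theorems of [9] are printed with the multiplicative bound but with the iteration count of the additive one. Their proof establishes the additive bound, as in Theorems 2 and 4 above. Appendix B shows that the printed combination is false for the family as a whole, so this correction is needed.

## 4 Tighter Analysis of the RIP Condition

Inequality (2) allows any $k$-sparse $w$. Among vectors supported in $I^\star=\operatorname{supp}(x^\star)$, the best choice is $w=z_{I^\star}$, and it leads to a weaker hypothesis.

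**Theorem 6.** *Let $b=Ax^\star+e$, $\delta=\delta_{2k}<1$ and*
$$\frac{\delta}{1-\delta^2}<\eta\le\frac1{1+\delta_{2l}} .$$
*Then OMPR($l$) satisfies (1) with $\gamma$ replaced by $\gamma'=\eta(1-\delta)-\frac{\delta}{1+\delta}>0$.*

Substituting $\eta=1/1.002$ and $\eta=2/3$ gives the two extreme cases.

**Corollary 7.** *Theorems 1 and 2 hold under $\delta_{2k}\le0.617$ and $\delta_2<0.002$.*

**Corollary 8.** *If $\delta_{2k}<1/2$, then HTP with $\eta=2/3$ converges geometrically to $x^\star$ from $b=Ax^\star$.*

The hypotheses of Section 3 imply $\gamma'>\frac12-\frac13=\frac16$. Under them, the iteration counts therefore hold with absolute constants, and the noise constant can be taken to be $36$. The lower bound on $\eta$ in Theorem 6 cannot be reduced.

**Proposition 9.** *Let $0<\delta<1$ and $0<\eta<\delta/(1-\delta^2)$. For all $l\le k$, there is a noiseless instance with $\delta_{2k}=\delta$ and $\delta_{2l}\le\delta l/k$ on which OMPR($l$) has a fixed point other than $x^\star$.*

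In particular, for step sizes $\eta\le1$, the constant $0.617$ cannot be raised above $(\sqrt5-1)/2\approx0.618$. The same number appears in a different result, the $\delta_{3k}$ condition of Zhao and Luo [13] for iterative hard thresholding.

Our proof of Theorem 6 compares the false coordinates of a least squares solution with the gradient on the missed ones. That comparison also underlies [9] and the fixed point analysis of Cartis and Thompson [4]. Appendix A contains the proofs for this section.

## References

[1] K. Axiotis and M. Sviridenko. Sparse convex optimization via adaptively regularized hard thresholding. arXiv:2006.14571, 2020.

[2] T. T. Cai and A. Zhang. Sparse representation of a polytope and recovery of sparse signals and low-rank matrices. *IEEE Trans. Inform. Theory*, 60(1), 2014.

[3] E. J. Candès and T. Tao. Decoding by linear programming. *IEEE Trans. Inform. Theory*, 51(12):4203–4215, 2005.

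[4] C. Cartis and A. Thompson. A new and improved quantitative recovery analysis for iterative hard thresholding algorithms in compressed sensing. arXiv:1309.5406, 2013.

[5] W. Dai and O. Milenkovic. Subspace pursuit for compressive sensing signal reconstruction. *IEEE Trans. Inform. Theory*, 55(5), 2009.

[6] S. Foucart. Hard thresholding pursuit: an algorithm for compressive sensing. *SIAM J. Numer. Anal.*, 49(6), 2011.

[7] K. Fujii. Approximation guarantees of local search algorithms via localizability of set functions. In *ICML*, 2020. arXiv:2006.01400.

[8] R. Garg and R. Khandekar. Gradient descent with sparsification: an iterative algorithm for sparse recovery with restricted isometry property. In *ICML*, pages 337–344, 2009.

[9] P. Jain, A. Tewari and I. S. Dhillon. Orthogonal matching pursuit with replacement. arXiv:1106.2774, 2011.

[10] P. Jain, A. Tewari and I. S. Dhillon. Partial hard thresholding. *IEEE Trans. Inform. Theory*, 63(5):3029–3038, 2017.

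[11] G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Programming*, 14, 1978.

[12] J. Shen and P. Li. Partial hard thresholding: towards a principled analysis of support recovery. In *NIPS*, 2017.

[13] Y.-B. Zhao and Z.-Q. Luo. Improved RIP-based bounds for guaranteed performance of two compressed sensing algorithms. arXiv:2007.01451, 2020.

## Appendix A: Proofs Related to the Tighter Analysis

**Proof of Theorem 6.** Put $\beta=\delta/(1-\delta^2)$, so that $\gamma'=(\eta-\beta)(1-\delta)\in(0,1]$. Keep the notation of Section 3, with $I=I_t$. The proof of (2) used only $\eta(1+\delta_{2l})\le1$. It therefore suffices to prove the following analogue of (3):
$$2Q(z_{I^\star})\le-\gamma'\|r\|^2+\|e\|^2/\gamma' .\tag{4}$$

Let $B$ be the submatrix of $A$ with columns in $U=I\cup I^\star$, and let $G=B^TB$. Then $P=BG^{-1}B^T$ is the orthogonal projection onto the range of $B$. The vector $g=B^Tr\in\mathbb R^U$ vanishes on $I$. Since $z$ equals $x$ on $I$ and $\eta g$ on $I^\star\setminus I$,
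$$2\eta\,Q(z_{I^\star})=\|z_I\|^2-\|z_{I^\star}\|^2=\|x_{I\setminus I^\star}\|^2-\eta^2\|g\|^2 .\tag{5}$$

Regard $x$ and $x^\star$ as vectors in $\mathbb R^U$. From $r=B(x^\star-x)+e$ we get
$$x-x^\star=G^{-1}B^Te-G^{-1}g .$$
The eigenvalues of $G^{-1}$ lie in $[\frac1{1+\delta},\frac1{1-\delta}]$, an interval with center $c=\frac1{1-\delta^2}$ and radius $\beta$. As $g_I=0$,
$$\|(G^{-1}g)_I\|=\|(G^{-1}g-cg)_I\|\le\beta\|g\| .$$
RIP also gives $\|G^{-1}B^Te\|\le\|Pe\|/\sqrt{1-\delta}$. Now use $\|x_{I\setminus I^\star}\|\le\|(x-x^\star)_I\|$, and apply Cauchy–Schwarz with weights $\beta$ and $\eta-\beta$:
$$\|x_{I\setminus I^\star}\|^2\le\Big(\beta\|g\|+\frac{\|Pe\|}{\sqrt{1-\delta}}\Big)^2\le\eta\Big(\beta\|g\|^2+\frac{\|Pe\|^2}{\gamma'}\Big).$$
Substitute this in (5). Since $\|Pr\|^2=g^TG^{-1}g\le\|g\|^2/(1-\delta)$, we obtain
$$2Q(z_{I^\star})\le-(\eta-\beta)\|g\|^2+\frac{\|Pe\|^2}{\gamma'}\le-\gamma'\|Pr\|^2+\frac{\|Pe\|^2}{\gamma'} .$$
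Finally, $r-e$ lies in the range of $B$, so $r-Pr=e-Pe$. Adding $(1/\gamma'-\gamma')\|e-Pe\|^2\ge0$ to the right side gives (4). ∎

**Proof of Proposition 9.** Take $m=n=2k$. Let $u$ and $v$ be the indicator vectors of the first and last $k$ coordinates, each divided by $\sqrt k$. Choose $A$ with
$$A^TA=\mathrm{Id}+\delta(uv^T+vu^T).$$
On a coordinate set $S$, the perturbation has norm $\delta\|u_S\|\|v_S\|\le\delta|S|/(2k)$, with equality for $S=[2k]$. So $\delta_{2k}=\delta$ and $\delta_{2l}\le\delta l/k$.

Let $x^\star=v$ and $x=\delta u$. Then $A^T(b-Ax)=(1-\delta^2)v$, so $x$ is the least squares solution on its support, and $z=\delta u+\eta(1-\delta^2)v$. Since $\eta(1-\delta^2)<\delta$, thresholding keeps the first $k$ coordinates, and the next iterate is again $x$. ∎

## Appendix B: The Accuracy Parameter in the Noisy Case

Read literally, Theorem 5 of [9] promises $f(x^t)\le\frac{C+\epsilon}2\|e\|^2$ after $O(\frac kl\log\frac{k+\|e\|^2}\epsilon)$ iterations. With $e=0$, $\epsilon=1$ and $l=k$, this would mean exact recovery in $O(\log k)$ iterations. The following instance needs at least $k$.

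Let $A$ be block diagonal, with $k\times k$ blocks numbered $0,\dots,k$, each having Gram matrix $\mathrm{Id}+\frac1{10k}\mathbf 1\mathbf 1^T$. All RIP constants are at most $0.1$, so the hypotheses hold with $\eta=0.9$ and $C=100$. Put $\tau=1/(20k)$. Let $x^\star$ equal $\tau^j$ at the first coordinate of block $j$, for $1\le j\le k$, and zero elsewhere. Let $I_1$ be block $0$.

Suppose that $t\le k$ and that $I_t$ lies in blocks $0,\dots,t-1$. All $k$ entries of $z$ in block $t$ are then at least $\eta\tau^t/(10k)=2\eta\tau^{t+1}$. The entries in later blocks have magnitude at most $1.1\,\eta\tau^{t+1}$. So $I_{t+1}$ lies in blocks $0,\dots,t$. By induction, $x^t$ vanishes on block $k$ for every $t\le k$, and hence $f(x^t)>0$ for all such $t$.
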